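\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Conway spheres and the Thurston norm of arborescent links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Thurston norm of the exterior of every arborescent link. Given a cohomology class, we associate with a Conway sphere a tree of curve systems, and with a tangle a vertex of this tree and a number, its centre and its cost. These obey an explicit rule under tangle addition, and the norm is the sum of two costs and the distance between two centres. The resulting recursion runs in polynomial time. It extends Cigna's computation for alternating and some non-alternating three-component pretzel links.

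Next, we show that every essential tangle, arborescent or not, has a centre and a cost. The same formula then gives the norm of any link with an essential Conway sphere. For a given class, it also gives the norm of all rational closures of an essential tangle, with at most one exceptional slope.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a link $L\subset S^3$ is assembled from tangles. Can the Thurston norm of its exterior $M_L$ be assembled from invariants of those tangles? The norm $x(\phi)$ is the least complexity of a surface dual to a class $\phi\in H^1(M_L)$ (see Section \ref{sec:norm}). It is determined by link Floer homology and, for alternating links, by the multivariable Alexander polynomial \cite{OS08}. Explicit answers have been found for some four-stranded pretzel links \cite{Lic08} and for two-bridge links \cite{Cig24}. Recently, Cigna used sutured manifold hierarchies to prove the following.

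\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{Cig26}}]\label{thm:cigna}
Let $L$ be the pretzel link $P(2k_1,2k_2,2k_3)$ with $k_2,k_3>0$. If $k_1>0$, or if $k_1k_2+k_2k_3+k_1k_3\le k_1\le -2$, then the Thurston ball of $M_L$ is the convex hull of eight explicit points.
\end{theorem}

Pretzel links and two-bridge links are the simplest \emph{arborescent} links, namely links built from rational tangles by sums and changes of coordinates on Conway spheres. Gabai determined the genera of arborescent links \cite{Gab86}, which concerns the classes taking the values $\pm1$ on the meridians. In this article we compute the norm of every class, for every arborescent link.

Fix an integral class $\phi$ that vanishes on no meridian. The rays through such classes are dense, so these classes determine $x$. On the four holes of a Conway sphere, $\phi$ takes values $\pm a,\pm b$ with $a\ge b>0$. The reduced curve systems dual to $\phi$ are the vertices of a tree $\T$, which we construct explicitly from the Farey graph in Section \ref{sec:tree}. Each slope $\sigma$ determines a line $\Lambda_\sigma\subset\T$, whose ends correspond to the two coorientations of the curve of slope $\sigma$. The line $\Lambda_\infty$ has a natural coordinate $\pi$, which we extend to $\T$ by nearest-point projection. For a cooriented curve $y$ of integer slope, let $r_y$ be the unit-speed ray that leaves $\Lambda_\infty$ towards the end $y$.

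We assign to a tangle a \emph{centre} $p\in\T$ and a \emph{cost} $c$ by two rules.

\smallskip

\noindent\textbf{(R1)} A rational tangle of slope $\sigma$ has cost $-(a+b)/2$. Its centre is the system $o_\sigma$ consisting of arcs of slope $\sigma$.

\smallskip

\noindent\textbf{(R2)} Let $T=T_1+T_2$, glued along a twice-holed disc whose boundary $A$ has slope $\infty$, and let $T_i$ have centre $p_i$ and cost $c_i$. Call cooriented curves $y_1,y_2$ of integer slope on the boundaries of $T_1,T_2$ \emph{compatible} if they point towards the same hole of this disc. They can then be made to agree on the disc. What remains of them is a cooriented curve $y_1*y_2$ on the boundary of $T$, whose slope is the sum of their slopes. Put $d_i=d(p_i,\Lambda_\infty)$. Let $\delta\ge0$ be the greatest length for which the geodesics from $\Lambda_\infty$ to $p_1$ and $p_2$ both follow a compatible pair of rays $r_{y_1},r_{y_2}$. Then
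\[
c=c_1+c_2+d_1+d_2-\delta+\tfrac12|\phi(A)|.
\]
If $\delta>0$, then $p=r_{y_1*y_2}(\delta)$. If $\delta=0$, then $p$ is the vertex of $\Lambda_\infty$ with coordinate $\pi(p_1)+\pi(p_2)$.

\smallskip

An \emph{arborescent presentation} of $L$ is a decomposition $L=T\cup T'$ along a Conway sphere, together with expressions of $T$ and $T'$ as iterated sums of rational tangles. Any change of coordinates is allowed before each gluing. The presentation is \emph{reduced} if, whenever a rational tangle is a summand or is glued to a sum, its slope in the coordinates of that sum is not in $\Z\cup\{\infty\}$.

\begin{theorem}\label{thm:main}
Let $L=T\cup T'$ be a reduced arborescent presentation of a link with no split unknotted component, and let $\phi\in H^1(M_L)$ vanish on no meridian. If $p,p'$ and $c,c'$ are the centres and costs given by \textup{(R1)} and \textup{(R2)}, then
\[
x(\phi)=c+c'+d(p,p').
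\]
\end{theorem}

Every arborescent link is a connected sum of links with reduced presentations. Connected sums and split unknots are easily accounted for (Sections \ref{sec:norm} and \ref{sec:arb}), so no arborescent link is left out. The proof constructs a norm-minimising surface, and the recursion is efficient.

\begin{corollary}\label{cor:poly}
Given an arborescent presentation of a link $L$ with no split unknotted component, and any $\phi\in H^1(M_L)$, both written in binary, $x(\phi)$ can be computed in polynomial time.
\end{corollary}

Centres and costs turn out not to depend on arborescence. Call a tangle \emph{essential} if its four-holed boundary sphere is incompressible in its exterior.

\begin{theorem}\label{thm:general}
Let $T$ be any essential tangle, with an integral class $\phi$ vanishing on no meridian.
\begin{itemize}
\item[(a)] There are $p\in\T$ and $c$ such that, for every vertex $C$ of $\T$, the least value of $-\chi(S)+(a+b)/2$ over $\phi$-surfaces $S$ bounded by $C$ is $c+d(C,p)$.
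\item[(b)] Let $L=T\cup T'$ have no split unknotted component, and let $\phi$ extend over $M_L$, vanishing on no meridian. Then $x(\phi)=c+c'+d(p,p')$ if $T'$ is essential, or if $T'$ is rational of slope $\sigma$ and $p\notin\Lambda_\sigma$.
\item[(c)] Rule \textup{(R2)} holds whenever each summand is essential, or rational of slope not in $\Z\cup\{\infty\}$.
\end{itemize}
\end{theorem}

Here $\phi$-surfaces are those of Definition \ref{def:surface}. Part (b) excludes at most one rational closure for given $T$ and $\phi$, much as in Gabai's theorem on Dehn fillings \cite{Gab87}. The exception cannot be removed (Example \ref{ex:exception}). For non-arborescent tangles we prove that centres exist, but we give no general formula for them.

Our arguments use cut and paste rather than foliations. The tree $\T$ is a metric version of the trees that Cigna \cite{Cig24} extracted from the diagrams of Floyd and Hatcher \cite{FH88}, enlarged to allow closed curves. The description of a surface in a sum by its trace on three discs comes from Hatcher and Oertel \cite{HO89}, and the exchange arguments follow Scharlemann and Thompson \cite{ST88} and Kakimizu \cite{Kak92}. The main new ingredients are the existence of centres and Lemma \ref{lem:peak}. The latter shows that a minimal surface can be chosen to cross the circle $A$ in at most two runs of constant sign.

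\medskip

\noindent\textbf{Structure of the paper.} Section \ref{sec:norm} contains preliminaries on the norm, and Section \ref{sec:tree} describes the tree. In Section \ref{sec:centre} we prove parts (a) and (b) of Theorem \ref{thm:general}. Section \ref{sec:sum} establishes rule (R2). In Section \ref{sec:arb} we deduce Theorem \ref{thm:main} and Corollary \ref{cor:poly}, and work out examples.

\medskip

\noindent\textbf{Notation.} Cohomology has integer coefficients. Curves and surfaces are properly embedded and cooriented, and need not be connected. Edges of trees have length one, and $d$ denotes distance.

\section{The Thurston norm}\label{sec:norm}

For a surface $S$, let $\chi_-(S)$ be minus the sum of the Euler characteristics of the components that are not spheres or discs. The Thurston norm $x(\phi)$ is the minimum of $\chi_-$ over surfaces dual to $\phi$. It extends to a seminorm on real cohomology \cite{Thu86}. We will work with a variant that is better suited to gluing.

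A \emph{tangle} consists of two arcs and any number of circles in a ball. The boundary of its exterior is the union of a four-holed sphere $F$ and of \emph{tubes} foliated by meridians. For a link exterior, the tubes are the boundary tori. From now on, $\phi$ vanishes on no meridian unless stated otherwise.

\begin{definition}[$\phi$-surfaces]\label{def:surface}
A \emph{$\phi$-surface} in the exterior of a link or tangle is a surface without sphere components that meets every meridian $m$ transversely in $|\phi(m)|$ points, all with the sign of $\phi(m)$. For a link, $\hat x(\phi)$ is the minimum of $-\chi$ over $\phi$-surfaces, and a surface attaining it is \emph{minimal}.
\end{definition}

Meridians generate the first homology, so a $\phi$-surface is dual to $\phi$. The minimum exists because the number of disc components is bounded in terms of $\phi$.

If a disc meets a $\phi$-surface exactly in its boundary, we can \emph{surger} along it and discard a sphere if one appears. This gives a $\phi$-surface whose Euler characteristic is no smaller. Two transverse surfaces cut each other into \emph{patches}. If no circle of intersection bounds a disc in either surface, then cut and paste along the intersection creates no sphere.

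\begin{lemma}\label{lem:basic}
If $L$ has no split unknotted component, then $\hat x(\phi)=x(\phi)$. If $L=L_1\#L_2$, the sum being taken along a component with meridian $m$, and $\phi_i$ is the restriction of $\phi$ to $M_{L_i}$, then $\hat x(\phi)=\hat x(\phi_1)+\hat x(\phi_2)+|\phi(m)|$.
\end{lemma}

\begin{proof}
Take a norm-minimising surface. Cap its trivial boundary circles, join oppositely oriented boundary curves by annuli, and discard spheres. This does not increase $\chi_-$, and the result is isotopic to a $\phi$-surface. Under the first hypothesis no $\phi$-surface has a disc component, so $\chi_-=-\chi$.

For the second statement, after surgery a minimal surface meets the decomposing annulus in $|\phi(m)|$ spanning arcs. Cutting and gluing along these arcs give the two inequalities.
\end{proof}

The next lemma is a version of the results of \cite{ST88,Kak92}.

\begin{lemma}\label{lem:disjoint}
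Let $S\subset M_L$ be a $\phi$-surface without closed components. If no $\phi$-surface disjoint from $S$ has larger Euler characteristic, then $S$ is minimal.
\end{lemma}

\begin{proof}
The hypothesis implies that $S$ is incompressible. Let $S'$ be a minimal surface transverse to $S$, with $\partial S'\cap\partial S=\emptyset$. On $M_L-(S\cup S')$ there is a locally constant integer function $h$ that rises by one across $S'$ and drops by one across $S$. Choose $S'$ to minimise first the number of circles of $S\cap S'$, and then $\max h-\min h$. No such circle bounds a disc in $S$, since otherwise we could surger $S'$. By incompressibility of $S$, none bounds a disc in $S'$ either.

Suppose that $S\cap S'\neq\emptyset$, so that $\max h-\min h\ge2$. Let $W$ be the closure of the set where $h$ is maximal. Exchange $S\cap W$ and $S'\cap W$ to obtain $\phi$-surfaces $S_1$ and $S_1'$ with the same total Euler characteristic as $S$ and $S'$. The surface $S_1$ can be pushed off $S$, so $\chi(S_1)\le\chi(S)$, and hence $S'_1$ is minimal. After $S\cap W$ is pushed slightly out of $W$, the surface $S_1'$ has no new intersections with $S$, and the range of $h$ is smaller. This contradicts the choice of $S'$. So $S'$ is disjoint from $S$, and the lemma follows.
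\end{proof}

\section{Curve systems on a Conway sphere}\label{sec:tree}

\subsection{The tree}
Let $F$ be an oriented four-holed sphere. We name its holes by their \emph{weights} $a,-a,b,-b$, the values of $\phi$ on the components of $\partial F$, where $a\ge b>0$. Essential curves in $F$ are indexed by slopes $\sigma\in\Q\cup\{\infty\}$. Each side of the curve $y_\sigma$ contains one arc joining its two holes; these are the two \emph{arcs of slope $\sigma$}. An arc of slope $k/l$ meets $y_{k'/l'}$ minimally in $|kl'-k'l|$ points.

Put $w(\sigma)=|\phi(y_\sigma)|$. A slope has \emph{type} I, II or III according as $y_\sigma$ encloses $\{a,-a\}$, $\{a,-b\}$ or $\{a,b\}$. Then $w(\sigma)$ is $0$, $a-b$ or $a+b$ respectively. Every Farey triangle has one vertex of each type. Consequently, the Farey edges joining types I and II form a tree.

A \emph{system} is a $1$-manifold $C\subset F$ dual to $\phi$ that meets each hole with constant sign, considered up to isotopy. It has $a+b$ arcs, each joining a positive hole to a negative one. Its closed components are trivial or essential, and the essential ones share a slope $\sigma$ with $w(\sigma)=0$. Let $t(C)$ be the number of trivial circles. A \emph{zigzag} is a pair of adjacent essential closed components with opposite coorientations. Deleting trivial circles and then zigzags gives the \emph{reduced} system $\bar C$. If $w(\sigma)=0$, then $o_\sigma$ is the system consisting only of arcs of slope $\sigma$.

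\begin{lemma}\label{lem:list}
The reduced systems are the following.
\begin{enumerate}
\item For Farey neighbours $\sigma,\tau$ of types \textup{I, II} and $0\le k\le b$: $k$ copies of each arc of slope $\tau$, together with $a-k$ and $b-k$ arcs of slope $\sigma$ joining $\pm a$ and $\pm b$ respectively.
\item For $a>b$, $\tau$ of type \textup{II}, consecutive type \textup{I} neighbours $\sigma,\sigma'$ of $\tau$, and $0\le k\le a-b$: $b$ copies of each arc of slope $\tau$, together with $a-b-k$ arcs of slope $\sigma$ and $k$ arcs of slope $\sigma'$ joining $\pm a$.
\item For $w(\sigma)=0$ and $k\in\Z$: the system $o_\sigma$ together with $|k|$ curves of slope $\sigma$, cooriented according to the sign of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
If there is a closed component, we are in case (3). Otherwise, let $k$ be the number of arcs from $a$ to $-b$, which equals the number from $b$ to $-a$. Disjoint arcs joining complementary pairs of holes have the same slope. Disjoint arcs sharing exactly one hole have neighbouring slopes. This gives (1) when $k<b$. When $k=b$, the remaining $a-b$ arcs cross the annulus complementary to the arcs of slope $\tau$, so they lie in at most two consecutive classes.
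\end{proof}

\begin{definition}[The tree $\T$]
Regard each family of Lemma \ref{lem:list} as a path parametrised by $k$, and call it a \emph{cell}. The graph $\T$ is the union of the cells.
\end{definition}

To build $\T$, start from the tree of Farey edges joining types I and II, and give each edge length $b$. If $a>b$, replace each type II vertex by a line, to which its edges are attached at intervals of $a-b$. Finally, attach a line at each $o_\sigma$. In particular, $\T$ is a tree.

Let $\Lambda_\sigma$ be the set of vertices that can be drawn meeting $y_\sigma$ in exactly $w(\sigma)$ points. By the formula for intersection numbers, it is a line.
\begin{itemize}
\item If $w(\sigma)=0$, it is the cell (3). These lines are pairwise disjoint.
\item If $\sigma$ has type II and $a>b$, it is the union of the cells (2) with $\tau=\sigma$.
\item If $\sigma$ has type III, it is the union of the cells (1) and (2) involving only neighbours of $\sigma$.
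\end{itemize}

For $C\in\Lambda_\infty$, define $\pi(C)$ as follows. If $w(\infty)=0$, it is the signed number of closed components, counted positively when cooriented from left to right. If $w(\infty)>0$, it is half the sum of the finite slopes of the arcs of $C$. By Lemma \ref{lem:list}, $\pi$ maps $\Lambda_\infty$ isometrically onto a coset of $\Z$.

Let $y$ be a cooriented curve of slope $\sigma$. Oriented cut and paste with $y$ translates $\Lambda_\sigma$ by one step. Indeed, if $w(\sigma)=0$ it adds a closed curve. Otherwise it is $1/w(\sigma)$ of a Dehn twist, whose handedness is decided by the sign of the total weight on the side to which $y$ points. We call the attracting end of this translation \emph{the end $y$}.

\subsection{Bands}
A \emph{band} for $C$ is an embedded arc that meets $C$ only at its endpoints and approaches $C$ from the same side at both. It is \emph{positive} or \emph{negative} according to that side. Surgery along a band is a \emph{band move}. Its inverse is again a band move.

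\begin{lemma}\label{lem:bands}
Let $C$ be a vertex without closed components. Apart from rectangles between parallel arcs, whose two sides are joined by no band, the regions of $F-C$ are as follows.
\begin{itemize}
\item[(i)] If $C$ is interior to a cell \textup{(1)} or \textup{(2)}, there are two discs, each with four sides in $C$. In either disc, the two bands joining opposite sides lead to the two neighbours of $C$.
\item[(ii)] If $C$ is an end of a cell \textup{(2)}, there is one disc with six sides. Each of the three neighbours is reached by one positive and one negative band.
\item[(iii)] If $C=o_\sigma$, there is one annulus, with two sides on each boundary circle. Each neighbour outside $\Lambda_\sigma$ is reached by one positive and one negative band spanning the annulus. Each neighbour in $\Lambda_\sigma$ is reached by a negative band that runs around the annulus from a side to itself.
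\end{itemize}
These include all bands joining distinct arcs. In a given region, a positive and a negative band from this list that lead to different neighbours must cross. In minimal position they cross once, unless both span the annulus in \textup{(iii)}.
\end{lemma}

\begin{proof}
The sides of a region are alternately positive and negative. In (i) their slopes are, in cyclic order, $\sigma,\tau,\sigma,\tau$ or $\sigma,\sigma',\tau,\tau$, and the two moves change $k$ by $\pm1$. In (ii) each move creates an arc parallel to one of the three diagonals that split the six sides into two triples. This diagonal determines the neighbour, and it comes from two disjoint bands of opposite signs. In (iii) the spanning bands of a given sign differ by Dehn twists along $y_\sigma$, as do the cells (1) at $o_\sigma$. Each of them is disjoint from exactly one spanning band of the other sign, and the two produce arcs of the same slope. Finally, the bands around the annulus based at its two negative sides split off closed curves with opposite coorientations. Each encloses a positive side, so it crosses every positive spanning band once.
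\end{proof}

A band around the annulus also adds a closed curve to any system in a cell (3). Hence adjacent vertices of $\T$ always differ by a band move.

\begin{definition}[Potentials]
The \emph{ordinary potential} with centre $p\in\T$ and cost $c$ is the function on systems
\begin{equation}\label{eq:potential}
g(C)=c+d(\bar C,p)-t(C).
\end{equation}
If $w(\sigma)=0$, the \emph{rational potential} of slope $\sigma$ has centre $o_\sigma$ and cost $c=-(a+b)/2$. It is given by \eqref{eq:potential}, except that when $\bar C\in\Lambda_\sigma$ it equals $c$ minus the number of closed components of $C$.
\end{definition}

Note that a rational potential satisfies \eqref{eq:potential} whenever $C$ has no closed component of its slope.

\begin{lemma}\label{lem:lip}
A band move changes a potential by at most one.
\end{lemma}

\begin{proof}
Suppose that the band joins two distinct arcs. Then there is no essential closed component, since one would separate the arcs into two parallel families, and no band joins two arcs of one family. By Lemma \ref{lem:bands}, $\bar C$ moves one step, and $t$ is unchanged.

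In the remaining cases the number of closed components changes by one, so it suffices to check \eqref{eq:potential}. If an arc absorbs or splits off a trivial circle, only $t$ changes. If it absorbs or splits off an essential curve of slope $\sigma$, then $\bar C$ moves one step along $\Lambda_\sigma$ and $t$ is unchanged. If only closed curves are involved, three of them cobound a pair of pants, and either one or all three are trivial. Then $\bar C$ is unchanged and $t$ changes by one.
\end{proof}

\section{The centre of a tangle}\label{sec:centre}

Let $S$ be a $\phi$-surface in the exterior $X$ of a tangle. Then $\partial_FS:=S\cap F$ is a system. Put
\[
\kappa(S)=-\chi(S)+\frac{a+b}2 .
\]
If two such surfaces are glued along a Conway sphere, $-\chi$ of their union is the sum of their values of $\kappa$. Attaching a band along $F$ raises $\kappa$ by one, and a $\partial$-compression along $F$ lowers it by one. Both operations change $\partial_FS$ by a band move.

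Call $S$ \emph{tight} if every component disjoint from the tubes has $\chi\le0$. Tightness is preserved by attaching bands or annuli along $F$, and by gluing tight surfaces. In particular, these operations create no spheres.

\begin{definition}
A tangle \emph{has potential $g$}, with centre $p$ and cost $c$, if $\kappa(S)\ge g(\partial_FS)$ for every $\phi$-surface $S$, and some tight $\phi$-surface has $\partial_FS=p$ and $\kappa(S)=c$.
\end{definition}

In that case, attaching bands shows that every vertex $C$ bounds a tight surface with $\kappa=c+d(C,p)$.

\begin{proposition}\label{prop:rational}
A rational tangle of slope $\sigma$ has the rational potential of slope $\sigma$.
\end{proposition}

\begin{proof}
Parallel copies of the two bridge discs give $a+b$ discs with boundary system $o_\sigma$ and $\kappa=-(a+b)/2$.

For the lower bound, let $D\subset X$ be the disc bounded by $y_\sigma$, and induct on the number of components of $S\cap D$. An innermost circle is removed by surgery. An outermost arc is removed by a $\partial$-compression, and Lemma \ref{lem:lip} applies. If $S\cap D=\emptyset$, then $\partial_FS$ reduces to a vertex of $\Lambda_\sigma$. Every disc component of $S$ contains a component of $\partial_FS$ in its boundary. So $\chi(S)$ is at most $a+b$ plus the number of closed components of $\partial_F S$, as required.
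\end{proof}

\begin{theorem}\label{thm:centre}
Every essential tangle has an ordinary potential.
\end{theorem}

\begin{proof}
Let $S$ be a $\phi$-surface with $C=\partial_FS$. Cap the trivial circles of $C$, discard spheres, and close the zigzags with annuli. The last step creates no sphere because $F$ is incompressible. We obtain a $\phi$-surface $\bar S$ bounded by $\bar C$, with
\begin{equation}\label{eq:reduce}
\kappa(\bar S)\le\kappa(S)+\#\{\text{disc components of $S$ bounded by trivial circles of }C\}.
\end{equation}
For a vertex $C$, let $f(C)$ be the minimum of $\kappa$ over $\phi$-surfaces bounded by $C$. All such surfaces are tight, so $f$ is bounded below. Let $p$ minimise $f$. By \eqref{eq:reduce}, it suffices to show that $f(C)=f(p)+d(C,p)$. This follows by induction along geodesics from the two claims below.

\medskip
\noindent\underline{Claim 1: $f$ differs by exactly one on adjacent vertices.} Attaching a band shows that the difference is at most one. It is then enough to see that the parity of $\chi(S)$ is determined by $\partial_FS$. Two $\phi$-surfaces with the same system have homologous boundaries in $\partial X$. The meridians of the two arcs of the tangle are independent in $H_1(\partial X)$, so the two boundaries twist equally along the tubes and are isotopic. Finally, $\chi(S)$ is congruent modulo two to the number of components of $\partial S$.

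\medskip
\noindent\underline{Claim 2: no vertex has two neighbours with smaller $f$.} Suppose that $C$ has distinct neighbours $C',C''$ with $f(C')=f(C'')=f(C)-1$. We draw them as follows.

If both lie on a line $\Lambda_\sigma$ with $w(\sigma)=0$, draw them disjointly. Otherwise, after possibly swapping them, Lemma \ref{lem:bands} provides a negative band $\gamma'$ leading to $C'$ and a positive band $\gamma''$ leading to $C''$, which cross. Put these bands in minimal position. Let $U$ be the union of a negative collar of $C$ and a thin neighbourhood of $\gamma'$. Define $V$ likewise from a positive collar and $\gamma''$. Draw $C'$ and $C''$ as the frontiers of $U$ and $V$ other than $C$.

Let $S',S''$ realise $f(C'),f(C'')$, with as few circles of intersection as possible. By surgery, no such circle bounds a disc in either surface. So their oriented cut and paste $\Sigma$ has no spheres. It is dual to $2\phi$, so its complementary regions can be coloured alternately black and white. Sorting the components of $\Sigma$ by the colour on their positive side splits $\Sigma$ into two $\phi$-surfaces $\Sigma_1,\Sigma_2$, with
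\[
\kappa(\Sigma_1)+\kappa(\Sigma_2)=\kappa(S')+\kappa(S'')=2f(C)-2 .
\]

Both boundary systems reduce to $C$. In the disjoint case, each receives half of the arcs and half of the signed number of closed curves, and there are no trivial circles. In the crossing case, they are the frontiers of $U-V$ and $V-U$ other than $C$. Each is a copy of $C$, together with one trivial circle for each segment of the corresponding band between consecutive crossings. Such circles occur only when both bands span the annulus of Lemma \ref{lem:bands}(iii).

Suppose that one of these circles, say the boundary of a rectangle of $U-V$, bounds a disc component of $\Sigma$. Two arcs of $S'\cap S''$ join its four corners in this disc. An outermost patch is then a $\partial$-compressing disc for $S'$ or $S''$ along one side of the rectangle. A side crossing $\gamma'$ is a band for $C'$ that undoes the move along $\gamma'$. A side parallel to $\gamma'$ is a band for $C''$ that joins its two new arcs by running once around the annulus, and so turns them back into arcs of slope $\sigma$. Either way we get a surface bounded by $C$ with $\kappa=f(C)-2$, which is absurd.

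Hence \eqref{eq:reduce} gives $\kappa(\Sigma_i)\ge f(C)$ for $i=1,2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:glue}
Let $L=T\cup T'$, where $T,T'$ have potentials with centres $p,p'$ and costs $c,c'$. Then $\hat x(\phi)\le c+c'+d(p,p')$. Equality holds if both potentials are ordinary, or if $T'$ is rational of slope $\sigma$ and $p\notin\Lambda_\sigma$.
\end{theorem}

\begin{proof}
Gluing tight surfaces along any vertex of the geodesic from $p$ to $p'$ gives the inequality. After surgery, a minimal surface meets $F$ in a system $C$ with $t(C)=0$. If both potentials are ordinary, then $\hat x(\phi)\ge c+d(\bar C,p)+c'+d(\bar C,p')$, and equality follows.

Suppose that $T'$ is rational and $p\notin\Lambda_\sigma$. The neighbour $C$ of $o_\sigma$ towards $p$ is not in $\Lambda_\sigma$, so it is reached by a band spanning the annulus of Lemma \ref{lem:bands}(iii). Perform the gluing along $C$, discard closed components, and call the result $S$. Thus $-\chi(S)\le c+c'+d(p,o_\sigma)$.

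In the exterior of $T'$, the surface $S$ consists of copies of the bridge discs, two of which are joined by this band. Crossing these two discs and the band, we find an arc $\alpha\subset S$ joining the two strands of $T'$. It is the standard tunnel of $T'$. In other words, an isotopy of $(S^3,L)$ preserving meridians shrinks the ball of $T'$ to a small neighbourhood of $\alpha$ and the two meridian discs at its ends.

A $\phi$-surface $S_1$ disjoint from $S$ misses $\alpha$. After this isotopy, it therefore meets the exterior of $T'$ in $a+b$ bridge discs, and it meets $F$ in $o_\sigma$. Since $o_\sigma$ has no closed components, the potential of $T$ gives
\[
-\chi(S_1)\ge c+d(o_\sigma,p)+c'\ge-\chi(S).
\]
By Lemma \ref{lem:disjoint}, $S$ is minimal. Taking for $S_1$ a parallel copy of $S$ gives the stated value.
\end{proof}

Together with Lemma \ref{lem:basic}, Theorems \ref{thm:centre} and \ref{thm:glue} prove parts (a) and (b) of Theorem \ref{thm:general}.

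\section{Sums of tangles}\label{sec:sum}

Let $T=T_1+T_2$. There are three twice-holed discs $\Delta_0,\Delta_1,\Delta_2$ with common boundary $A$ such that the boundary spheres of $T_1$, $T_2$ and $T$ are
\[
F_1=\Delta_0\cup\Delta_1,\qquad F_2=\Delta_1\cup\Delta_2,\qquad F_3=\Delta_0\cup\Delta_2 .
\]
The curve $A$ has slope $\infty$ on each of them. Orient it so that $s:=\phi(A)\ge0$.

\begin{definition}[Patterns]
A \emph{pattern} $\Gamma$ consists of $1$-manifolds $\Gamma_j\subset\Delta_j$ with the same endpoints on $A$, whose pairwise unions are systems $C_i\subset F_i$. It is \emph{essential} if no $\Gamma_j$ contains a trivial circle or an arc parallel into $A$. Let $n$ be the number of points of $\Gamma\cap A$. A segment of $A$ between consecutive points is a \emph{peak} if both coorientations point into it, and a \emph{trough} if both point out. Peaks and troughs alternate around $A$. Let $m$ be the number of peaks.
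\end{definition}

In an essential pattern, each $C_i$ has no trivial circles and meets $A$ minimally. An arc of $\Gamma_j$ joins the two holes, joins a hole to $A$, or has both ends on $A$ and separates the holes.

Fix potentials $g_i$ on $F_i$, with centres $p_i$ and costs $c_i$. \emph{Throughout this section, each $g_i$ is ordinary, or rational with slope not in $\Z\cup\{\infty\}$.} Define
\[
E(\Gamma)=\frac n2+g_1(C_1)+g_2(C_2)+g_3(C_3).
\]

\subsection{Removing peaks}

\begin{lemma}\label{lem:peak}
For every essential pattern $\Gamma$ there is an essential pattern $\Gamma'$ with at most one peak and $E(\Gamma')\le E(\Gamma)$.
\end{lemma}

\begin{proof}
Suppose that $m\ge2$. We will decrease $n$ without increasing $E$. Number the peaks and troughs cyclically by $\Z/2m$.

\medskip
\noindent\underline{Three reflections.} Each $\Gamma_j$ contains separating arcs, since otherwise the signs along $A$ would form at most two constant blocks. So the cyclic word of signs is $UBV\bar B$. Here $U$ and $V$ are nonempty constant words coming from the two holes, and $\bar B$ is $B$ reversed and negated. The two letters flanking $U$ are opposite, so exactly one of the two segments flanking $U$ is a peak or a trough. The same holds for $V$.

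All other peaks and troughs are paired by the rectangles between consecutive separating arcs, in reverse order. The pairing is therefore a reflection $\rho_j(k)=2r_j-k$ of $\Z/2m$. Its two fixed points $r_j$ and $r_j+m$ are the segments just found.

\medskip
\noindent\underline{The move.} Let $K$ be the set of all peaks or the set of all troughs, to be chosen below. Perform band moves along the segments of $K$ in all three discs, and delete the trivial circles arising from rectangles. At a fixed point of $\rho_j$, a separating arc and an arc from a hole merge into a new arc from that hole to $A$. The new pattern is thus essential, and $n/2$ has dropped by $m$. It remains to show that the potentials grow by at most $m$ in total.

On $F_i=\Delta_j\cup\Delta_k$, let $q_i$ be the order of the rotation $\rho_j\rho_k$; it divides $m$. The orbits of $\langle\rho_j,\rho_k\rangle$ in $K$ are of two kinds.
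\begin{itemize}
\item An orbit containing a fixed point of $\rho_j$ or $\rho_k$ has $q_i$ elements, joined in a row by rectangles. They are parallel bands for $C_i$, and their joint effect is a single band move. By Lemma \ref{lem:lip}, $g_i$ grows by at most one.
\item Any other orbit has $2q_i$ elements, and its rectangles form an annulus bounded by a zigzag. The effect is to delete this zigzag, which we do before the band moves. Its curves meet $A$ minimally in $2q_i$ points, so their slope has denominator $q_i$. Thus $g_i$ is unchanged unless it is the rational potential of this slope. In that case $q_i\ge2$ and $g_i$ grows by two.
\end{itemize}
Hence $g_i$ grows by at most $m/q_i$. If $q_i=1$, it grows by at most the number of fixed points of $\rho_j=\rho_k$ in $K$.

\medskip
\noindent\underline{The count.} Suppose first that $m$ is odd. Each reflection has one fixed point in $K$, and each $q_i$ is $1$ or at least $3$. Since $m\ge3$, each $g_i$ grows by at most $m/3$.

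Suppose next that $m$ is even and some $q_i$ equals $1$. The two fixed points of $\rho_j=\rho_k$ have the same parity, and we choose $K$ to avoid them. Then $g_i$ does not grow. The other two orders are equal, and each of the other two potentials grows by at most $m/2$, or not at all if these orders are $1$.

Finally, suppose that all $q_i\ge2$. Up to inversion, the three rotations are nontrivial elements of a cyclic group with product one. No two of them have order two, and if two have orders two and three, then the third has order six. Therefore $\sum 1/q_i\le1$, and the total growth is at most $m$.
\end{proof}

\subsection{Patterns with at most one peak}
The \emph{level} of a pattern is $\nu=(n-s)/2$, the number of its negative points on $A$.

\begin{lemma}\label{lem:classify}
Consider essential patterns with $m\le1$.
\begin{itemize}
\item[(a)] If $m=0$, then $\nu=0$ and each $\bar C_i$ lies on $\Lambda_\infty$. Every pair of vertices of the two lines occurs as $(C_1,C_2)$.
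\item[(b)] For $\nu\ge1$, the triples $(C_1,C_2,C_3)$ of level $\nu$ are exactly the triples
\[
\big(r_{y_1}(\nu),\,r_{y_2}(\nu),\,r_{y_1*y_2}(\nu)\big)
\]
with $y_1,y_2$ compatible. The first two entries determine the third.
\item[(c)] In all cases, $\pi(\bar C_3)=\pi(\bar C_1)+\pi(\bar C_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $m=0$. If $s=0$, each $\Gamma_j$ consists of arcs between the holes and circles parallel to $A$. These circles can be chosen freely, and their signed numbers give the additivity of $\pi$. If $s>0$, each point of $\Gamma\cap A$ is joined to a hole in each disc. The three resulting arcs have integer slopes $k_1$, $k_2$ and $k_1+k_2$, and all other arcs have slope $\infty$. So $\pi$ is additive again. Fractional twists of $\Gamma_0$ and $\Gamma_2$ along $A$ move $C_1$ and $C_2$ independently along their lines. This proves (a), and (c) for $m=0$.

Let $m=1$. Split $A$ into arcs $A_+$ and $A_-$ containing the positive and the negative points. Orient the holes of $\Delta_j$ parallel to $A$. The values of $\phi$ on them add up to $s$, so at most one is negative. Let $b_j$ be the absolute value of the negative one, or zero if there is none.

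Let $\beta\subset\Delta_j$ be an arc from $A_-$ to $A_+$ that separates the holes, cooriented to match the signs. For $\nu\ge b_j$, let $\Gamma_j(\beta,\nu)$ consist of $\nu-b_j$ copies of $\beta$, together with the arcs disjoint from $\beta$ that join each hole to $A_+$ or $A_-$ according to its sign. For $\nu>b_j$, the band move along the peak turns $\Gamma_j(\beta,\nu)$ into $\Gamma_j(\beta,\nu-1)$. Continue this move to define $\Gamma_j(\beta,\nu)$ for $0\le\nu<b_j$; each further step creates an arc between the holes.

Every $\Gamma_j$ with one peak has this form. If it has separating arcs, they are coherently cooriented, since a sign change in $B$ would give two peaks or two troughs. If it has none, it is determined by $\nu$ up to Dehn twists along $A$, and these twists permute the arcs $\beta$.

Now take such arcs $\beta\subset\Delta_j$ and $\beta'\subset\Delta_k$, and put $y=\beta\cup\beta'$. The systems $C(\nu)=\Gamma_j(\beta,\nu)\cup\Gamma_k(\beta',\nu)$ are reduced, since a zigzag would give two peaks or two troughs. Consecutive ones differ by a band move, and $C(\nu)$ meets $A$ minimally in $s+2\nu$ points. They are therefore distinct and form a geodesic ray that meets $\Lambda_\infty$ only in $C(0)$.

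For large $\nu$, choose a segment of $A_-$ lying between two copies of $\beta$ and between two copies of $\beta'$. Follow the two rectangles from this segment to $A_+$, and close up along $A_+$. The resulting curve is isotopic to $y$ and meets $C(\nu)$ with constant sign. Its cut and paste with $C(\nu)$ is $C(\nu+1)$. So the ray converges to the end $y$, and $C(\nu)=r_y(\nu)$.

Choosing an arc in each of the three discs amounts to choosing a compatible pair $y_1,y_2$. This gives the first assertion of (b). Passing to level zero gives (c).

For the last assertion of (b), recall that a curve system in minimal position with $A$ is determined by, and determines, its two halves up to simultaneous twisting along $A$. The word of signs has no rotational symmetry, so only whole twists occur, and they act freely on the possible $\Gamma_j$ relative to $A$. Thus $C_1$ determines $(\Gamma_0,\Gamma_1)$ up to a simultaneous twist. Once $\Gamma_1$ is fixed, $C_2$ determines $\Gamma_2$. Hence $C_3$ is determined.
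\end{proof}

Let $d_1,d_2,\delta,p,c$ be given by rule (R2). By the lemma, $p$ does not depend on the pair of rays attaining $\delta$, and $\pi(p)=\pi(p_1)+\pi(p_2)$.

\begin{proposition}\label{prop:node}
Every essential pattern satisfies $E(\Gamma)\ge c+c_3+d(p,p_3)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:peak}, we may assume that $m\le1$. The signs of a closed curve alternate along $A$, so a closed component whose slope has denominator $q$ forces $m\ge q$. Hence \eqref{eq:potential} applies to all three potentials. Replace each $C_i$ by its reduction, which lies at distance $\nu$ from $\Lambda_\infty$.

For $i=1,2$, let $\mu_i\le\nu$ be the length of the overlap of the geodesics from $\Lambda_\infty$ to $C_i$ and to $p_i$. Then
\[
d(C_i,p_i)=d_i+\nu-2\mu_i+|\pi(C_i)-\pi(p_i)|.
\]
Put $\mu=\min(\mu_1,\mu_2)$ and $e=\sum_{i=1,2}|\pi(C_i)-\pi(p_i)|$. Since $n/2=s/2+\nu$,
\[
E(\Gamma)-c_3-d(C_3,p_3)=c+\delta+3\nu-2\mu_1-2\mu_2+e\ \ge\ c+(\delta+\nu-2\mu+e).
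\]
By the triangle inequality, it suffices to show that $d(C_3,p)\le\delta+\nu-2\mu+e$.

If $\mu=0$, travel from $C_3$ to $\Lambda_\infty$, along this line, and then to $p$. By Lemma \ref{lem:classify}(c), this path has length at most $\nu+e+\delta$. If $\mu>0$, then $\mu\le\delta$ by the definition of $\delta$. By Lemma \ref{lem:classify}(b) at level $\mu$, the geodesics from $\Lambda_\infty$ to $C_3$ and to $p$ agree for $\mu$ steps. So $d(C_3,p)\le(\nu-\mu)+(\delta-\mu)$.
\end{proof}

\subsection{The addition rule}

\begin{theorem}\label{thm:sum}
Suppose that $T_1$ and $T_2$ have potentials, each ordinary or rational with slope not in $\Z\cup\{\infty\}$. Then $T_1+T_2$ has the ordinary potential $g$ whose centre and cost are given by \textup{(R2)}.
\end{theorem}

\begin{proof}
A $\phi$-surface $S$ transverse to $\Delta_1$ determines a pattern and splits into surfaces $S_1,S_2$. Let $W_j$ be the number of endpoints of $\Gamma_j$ on holes. Then $\Gamma_1$ has $(W_1+n)/2$ arcs, and the normalising term in $\kappa$ for the sphere $\Delta_j\cup\Delta_k$ is $(W_j+W_k)/4$. Therefore
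\begin{equation}\label{eq:sum}
\kappa(S)=\kappa(S_1)+\kappa(S_2)+\frac n2 .
\end{equation}

By Lemma \ref{lem:classify}, there is a pattern of level $\delta$ with $\bar C_3=p$, in which $C_i$ is the vertex at distance $\delta$ from $\Lambda_\infty$ on the geodesic to $p_i$, for $i=1,2$. Fill in $C_i$ by a tight surface with $\kappa=c_i+d_i-\delta$, glue, and close any zigzags with annuli. By \eqref{eq:sum}, this is a tight surface bounded by $p$ with $\kappa=c$.

We prove that $\kappa(S)\ge g(C_3)$ by lexicographic induction on $n$, on $t(C_3)$, and on the number of circles in $\Gamma_1$.
\begin{itemize}
\item Capping a trivial circle of $C_3$ raises $g$ by one and $\kappa$ by at most one.
\item A trivial circle of $\Gamma_1$ is removed by surgery.
\item An outermost arc parallel into $A$ in $\Delta_0$ or $\Delta_2$ is removed by an isotopy, which lowers $n$.
\item Such an arc in $\Delta_1$ is removed by a $\partial$-compression. This lowers $n$, lowers $\kappa$ by one, and changes $g$ by at most one.
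\end{itemize}
We may thus assume that the pattern is essential. Let $g_3$ be the ordinary potential with centre $\bar C_3$ and cost zero. Then \eqref{eq:sum} and Proposition \ref{prop:node} give $\kappa(S)\ge E(\Gamma)\ge c+d(p,\bar C_3)=g(C_3)$.
\end{proof}

With Proposition \ref{prop:rational} and Theorem \ref{thm:centre}, this proves Theorem \ref{thm:general}(c).

\section{Computing the Thurston norm of arborescent links}\label{sec:arb}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $\hat x(\phi)=c+c'+d(p,p')$ for every reduced presentation, and then Lemma \ref{lem:basic} applies. By Proposition \ref{prop:rational}, Theorem \ref{thm:sum} and induction, $T$ and $T'$ have potentials given by (R1) and (R2), and these are ordinary for sums.

If both tangles are sums, or if they are rational with different slopes, apply Theorem \ref{thm:glue}. If they are rational with the same slope, $L$ is the two-component unlink and both sides equal $-(a+b)$.

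There remains the case where $T=T_1+T_2$ and $T'$ is rational, with slope not in $\Z\cup\{\infty\}$. Theorem \ref{thm:glue} gives the upper bound. Choose a minimal surface $S$ with the fewest points on $A$, and surger away trivial circles in the three discs. Its pattern is essential, because an outermost arc parallel into $A$ would give an isotopy lowering $n$. Let $g_3$ be the potential of $T'$. By \eqref{eq:sum} and Proposition \ref{prop:node},
\[
-\chi(S)\ge E(\Gamma)\ge c+c'+d(p,p'). \qedhere
\]
\end{proof}

Suppose now that a presentation is not reduced. The three tangles around the circle $A$ of a sum play symmetric roles, and for some sum one of them is rational with slope in $\Z\cup\{\infty\}$. If the slope is an integer, that sum amounts to a change of coordinates and can be removed. If the slope is $\infty$, then $A$ bounds a disc in that tangle's exterior. This disc and the opposite $\Delta_j$ exhibit $L$ as the connected sum of the closures of the other two tangles by the tangle $\infty$, and Lemma \ref{lem:basic} applies. In both cases the total number of sums drops. This computes $\hat x$ for every arborescent link. Each split unknotted component with meridian $m$ contributes $-|\phi(m)|$ to $\hat x$ and nothing to $x$.

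\begin{proof}[Proof of Corollary \ref{cor:poly}]
Let $\psi$ take the value one on every meridian. For an integer $N>2x(\psi)+1$, the class $N\phi+\psi$ vanishes on no meridian, and $x(\phi)$ is the integer nearest to $x(N\phi+\psi)/N$. So we may assume that $\phi$ vanishes on no meridian. The reduction above takes at most one step for each sum, and only composes changes of coordinates.

Record a vertex of $\T$ by its at most three slopes, with multiplicities and the coorientation of any closed curves. The Farey triangles between two slopes form a sequence of fans, one for each partial quotient of a continued fraction. While crossing a fan with pivot $\sigma$, a geodesic of $\T$ stays on $\Lambda_\sigma$ apart from boundedly many cells. On that line, distances are differences of coordinates. Euclid's algorithm therefore finds distances, projections, and points along geodesics or rays in polynomial time. The finite slopes occurring in one component of $\T-\Lambda_\infty$ lie in an interval of length two. So only boundedly many pairs $y_1,y_2$ need to be tested in (R2).

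It remains to bound the size of the data. Choose a base vertex near the triangle $0,1,\infty$ in each tree. A change of coordinates moves it by a distance with polynomially many digits. Under (R2), distances from centres to base vertices grow at most additively, up to a term linear in $\phi$. So these distances, and the costs, have polynomially many digits. The finite slopes of a new centre have the form $k$ or $k+1/l$ with $k,l\in\Z$. Here $|l|$ is linearly bounded by those distances, and $|k|$ by those distances and the old slopes. Each step thus adds only polynomially many digits.
\end{proof}

\begin{example}[Pretzel links]
Orient $P(2k_1,2k_2,2k_3)$, with all $k_i\neq0$, as the boundary of its pretzel surface. Label the components so that the $i$-th twist region misses the $i$-th component. For $\phi=(u_1,u_2,u_3)$, put
\[
v_i=u_{i+1}-u_{i+2},\qquad e_i=\tfrac12\big(|u_{i+1}|+|u_{i+2}|-|v_i|\big),
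\]
with indices modulo three. Here $\phi(A)=0$, and $w(0)=|v_i|$ on the $i$-th sphere. The geodesic from $o_\infty$ to the $i$-th centre reaches $\Lambda_0$ after $e_i$ steps. It follows this line for $|k_iv_i|$ steps, in the direction given by the sign of $k_iv_i$, and ends $e_i$ steps later. Theorem \ref{thm:main} gives
\[
x(\phi)=\sum_i(|k_i|-1)|v_i|+\sum_i|u_i|-2\delta ,
\]
where $\delta$ is now the greatest length for which all three geodesics follow rays $r_{y_1},r_{y_2},r_{y_1*y_2}$.

For instance, suppose that all $|k_i|\ge2$ and that the $k_iv_i$ have a common sign. The rays of slope zero are then compatible, and no ray of integer slope follows any of the geodesics further. So $\delta=\min_i(e_i+|k_iv_i|)$. If $k_1<0<k_2,k_3$ and $\phi$ tends to $(k_3,k_2+k_3-1,0)$, we get
\[
\delta=\min\{|k_1|(k_2+k_3-1),\ k_2k_3\}.
\]
This agrees with \cite[Lemma 6.2]{Cig26}. The inequality $k_1k_2+k_2k_3+k_1k_3\le k_1$ of Theorem \ref{thm:cigna} says exactly that the second term attains the minimum.
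\end{example}

\begin{example}[Twisted Borromean rings]
For $k\ge1$, let $U_k=\frac1{2k}+\left(-\frac1{2k}\right)$. Glue $U_k$ to $U_l$ so that the slopes $0$ and $\infty$ are exchanged. The link has one component crossing the Conway sphere, with weight $u$, and one component in each tangle, with weights $v$ and $v'$. Orient each twist region as in the previous example.

In $U_k$, a compatible pair of rays of slope zero gives $\delta\ge|u|$, and
\[
c+\delta=2(k-1)|u-v|+|u|+|v|.
\]
Since $d(o_\infty,o_0)=|u|$, the geodesic from $o_\infty$ to $p$ passes through $o_0$. The same holds for $U_l$ with $0$ and $\infty$ exchanged, so $d(p,p')=\delta+\delta'-|u|$. Hence
\[
x(u,v,v')=2(k-1)|u-v|+2(l-1)|u-v'|+|u|+|v|+|v'| .
\]
For $k=l=1$ this is Thurston's octahedron for the Borromean rings \cite{Thu86}.
\end{example}

\begin{example}[The exceptional slope]\label{ex:exception}
Let $T=\frac1k+\left(-\frac1k\right)$ with $k\ge2$. Take weights $\pm1$, so that both strands run downwards in the first twist region and upwards in the second. The two geodesics run along $\Lambda_0$ for $k$ steps, towards compatible ends. So $\delta=k$ and $c=k-2$, and $p$ is $o_0$ together with $k-1$ closed curves.

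Closing $T$ with the rational tangle of slope $0$ gives the two-component unlink, for which $\hat x=-2$. However, $c+c'+d(p,p')=2k-4$. Thus the condition $p\notin\Lambda_\sigma$ cannot be dropped from Theorem \ref{thm:glue}, and neither can the requirement that the presentation be reduced. Tying a trefoil into each of the two components of the closure, inside $T$, adds $4$ to both sides and gives the same failure for Theorem \ref{thm:general}(b).
\end{example}

\begin{thebibliography}{Kak92}

\bibitem[Cig24]{Cig24} A.~V. Cigna, \emph{The Thurston norm of 2-bridge link complements}, arXiv:2407.11759.

\bibitem[Cig26]{Cig26} A.~V. Cigna, \emph{Sutured manifold hierarchies and the Thurston norm}, arXiv:2604.19611.

\bibitem[FH88]{FH88} W. Floyd and A. Hatcher, \emph{The space of incompressible surfaces in a 2-bridge link complement}, Trans. Amer. Math. Soc. \textbf{305} (1988), 575--599.

\bibitem[Gab86]{Gab86} D. Gabai, \emph{Genera of the arborescent links}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 1--98.

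\bibitem[Gab87]{Gab87} D. Gabai, \emph{Foliations and the topology of 3-manifolds. II}, J. Differential Geom. \textbf{26} (1987), 461--478.

\bibitem[HO89]{HO89} A. Hatcher and U. Oertel, \emph{Boundary slopes for Montesinos knots}, Topology \textbf{28} (1989), 453--480.

\bibitem[Kak92]{Kak92} O. Kakimizu, \emph{Finding disjoint incompressible spanning surfaces for a link}, Hiroshima Math. J. \textbf{22} (1992), 225--236.

\bibitem[Lic08]{Lic08} J.~E. Licata, \emph{The Thurston polytope for four-stranded pretzel links}, Algebr. Geom. Topol. \textbf{8} (2008), 211--243.

\bibitem[OS08]{OS08} P. Ozsv\'ath and Z. Szab\'o, \emph{Link Floer homology and the Thurston norm}, J. Amer. Math. Soc. \textbf{21} (2008), 671--709.

\bibitem[ST88]{ST88} M. Scharlemann and A. Thompson, \emph{Finding disjoint Seifert surfaces}, Bull. London Math. Soc. \textbf{20} (1988), 61--64.

\bibitem[Thu86]{Thu86} W.~P. Thurston, \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

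\end{thebibliography}

\end{document}
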